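Claude

*Autonomous unpublished manuscript*

# The Boij–Söderberg Theorem for $\mathbf Z/2$-Graded Polynomial Rings

**Abstract:** Let $R$ be the tensor product of a polynomial ring and an exterior algebra over any field. We prove that the Betti table of every finitely generated graded $R$-module is, in exactly one way, a positive series of Betti tables of pure resolutions indexed by a chain. Finite sums do not suffice. The closed cone of Betti tables is cut out by inequalities whose coefficients are the Betti numbers of pure resolutions over the Koszul dual algebra. This answers Problem 6.6 of Eisenbud, Fløystad and Weyman. The same series and the same inequalities govern every complete intersection of quadrics.

## Introduction

Boij and Söderberg [2008, 2012] and Eisenbud and Schreyer [2009] showed that every Betti table over a polynomial ring is a unique positive combination of pure tables along a chain. The first pure resolutions of arbitrary type, built in characteristic zero by Eisenbud, Fløystad and Weyman [2011], exist more generally over
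$$R=\mathrm{Sym}(V_0)\otimes\textstyle\bigwedge(V_1),\qquad \dim V_0=m,\quad \dim V_1=n .$$
Those authors suggested that the whole theory should extend to $R$, where resolutions are usually infinite. Their Problem 6.6 asks whether the pure tables generate the cone of Betti tables, what the facets of the cone are, and whether it is self-dual in some sense. We answer these questions over an arbitrary field $K$.

All modules are graded and finitely generated in degrees $\ge0$. A *table* is an array $b=(b_{i,j})_{0\le i\le j}$ of non-negative real numbers with finitely many nonzero entries in each column $i$. Put
$$H(t)=\frac{(1+t)^n}{(1-t)^m}=\sum h_jt^j,\qquad s_\lambda(m|n)=\det(h_{\lambda_i-i+j}).$$
By Berele and Regev [1987], $s_\lambda(m|n)$ is positive if $\lambda_{m+1}\le n$ and is zero otherwise.

A *degree sequence* is a sequence $\mathbf d=(0\le d_0<d_1<\cdots)$ containing all large integers. The integers it omits are its *gaps*. Set
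$$r(\mathbf d)=\lim\,(d_i-i),\qquad g_i=g_i(\mathbf d)=r(\mathbf d)-(d_i-i),$$
so that $g_i$ counts the gaps above $d_i$. Define partitions
$$\alpha(\mathbf d,i)=(g_0+1,\dots,g_{i-1}+1,\;g_{i+1},g_{i+2},\dots).$$

The pure tables $\pi(\mathbf u)$ are indexed by *labels* $\mathbf u$ of two kinds. Each has a single entry $\beta_i$ in column $i$, in degree $d_i$.

* A *finite label* is a sequence $(0\le d_0<\dots<d_s)$ with $0\le s\le m$. Its entries are the numbers of Herzog and Kühl [1984],
$$\beta_i=\prod_{k\ne0}|d_k-d_0|\Big/\prod_{k\ne i}|d_k-d_i|\qquad(i\le s).$$
We set $d_i=\infty$ for $s<i\le m$. We set $\rho=\infty$ if $s<m$, and $\rho=d_m-m+n$ if $s=m$.
* An *infinite label* is a pair $(\mathbf d,w)$, with $w\geq0$ an integer and $g_m+w<n$. One may think of $w$ as a number of gaps at infinity. Its entries are
$$\beta_i=s_{\alpha(\mathbf d,i)}(m|n-w)\big/s_{\alpha(\mathbf d,0)}(m|n-w),$$
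and we set $\rho=r(\mathbf d)+w$. Note that $\rho<d_m-m+n$.

Write $\mathbf u\le\mathbf v$ if $\rho(\mathbf u)\le\rho(\mathbf v)$ and $d_i(\mathbf u)\le d_i(\mathbf v)$ for $i\le m$, and, when both labels are infinite, for all $i$. This relation need not be transitive. A *chain* is a set of labels any two of which are comparable. Here are the main results.

**Theorem 0.1.** *Each $\pi(\mathbf u)$ has a positive multiple that is the Betti table of an $R$-module. The Betti table of any $R$-module $M$ has a unique expression as an entrywise convergent series*
$$\beta(M)=\sum_{\mathbf u\in\mathcal C}c_{\mathbf u}\,\pi(\mathbf u),\qquad c_{\mathbf u}>0,$$
*in which $\mathcal C$ is a chain.*

**Remark.** The series is unavoidable. Example 5.1 gives a cyclic module over an exterior algebra whose table is not a finite positive combination of tables of pure resolutions of any kind.

The Koszul dual of $R$ is an algebra of the same sort with $m$ and $n$ exchanged. In §3 we attach linear functionals $\varphi_{D,\mathbf f,i}$ to its pure tables. Each involves only the entries of degree at most $D$.

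**Theorem 0.2.** *For a table $b$ the following are equivalent.*

1. *$b$ is an entrywise limit of non-negative combinations of Betti tables of $R$-modules.*
2. *$\varphi_{D,\mathbf f,i}(b)\ge0$ for all $D,\mathbf f,i$.*
3. *$b$ is a positive series in the $\pi(\mathbf u)$, indexed by a chain.*

*The series in 3) is unique.*

Thus the pure tables for $(n,m)$ supply the facets for $(m,n)$, and conversely. This is the self-duality that was asked for.

**Theorem 0.3.** *Theorems 0.1 and 0.2 hold, with the same tables and functionals, over every complete intersection of $n$ quadrics that has Krull dimension $m$.*

For $n=0$ we recover the theorem for polynomial rings. Cones containing infinite resolutions were described for $K[x,y]/(Q)$ by Berkesch, Burke, Erman and Gibbons [2012], for rational normal curves by Kummini and Sam [2015], and for three points by Gheorghita and Sam [2016]. Erman and Sam [2016] raised the cases of quadrics and complete intersections. Sam and VandeBogert [2024] constructed pure resolutions over quadrics of odd rank and related them to total positivity.

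Our pairing and greedy algorithm follow the pattern of Eisenbud and Schreyer [2009] and Eisenbud and Erman [2017]. Infinite series first appeared in the work of Eisenbud and Schreyer [2010] on coherent sheaves. Eisenbud and Erman also expand infinite resolutions into shifts of *finite* pure complexes; those summands are in general not tables of modules, whereas ours are.

Two limits of the results should be stated. We describe the closure of the cone, and do not decide which series come from modules. In characteristic $p$ our resolutions are equivariant only for a torus.

In §1 we collect what we need about Hecke algebras, and in §2 we use them to build pure resolutions in every characteristic. The inequalities are proved in §3. In §4 we decompose a table in bounded degrees, and in §5 we pass to the limit. Complete intersections are treated in §6, and §7 lists some open problems.

## § 1. Skew Algebras and Hecke Algebras

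A *skew algebra of type $(m,n)$* is an algebra with generators $z_1,\dots,z_{m+n}$ of degree 1 and relations
$$z_jz_i=\chi_{ij}z_iz_j\quad(i<j),\qquad z_i^2=0\quad(i>m),$$
where the $\chi_{ij}$ are nonzero scalars. Both $R$ and $K[x_1,\dots,x_m,y_1,\dots,y_n]/(y_1^2,\dots,y_n^2)$ are examples.

A skew algebra $A$ is Noetherian and has a basis of ordered monomials, so it is Koszul with Hilbert series $H(t)$ (see Polishchuk and Positselski [2005]). Its Koszul dual $A^!$ is skew of type $(n,m)$. Its opposite is skew of type $(m,n)$, so any construction for all skew algebras gives both left and right modules.

The scalars $\chi_{ij}$ do not matter for $\mathbf Z^{m+n}$-graded, or *multigraded*, modules. Indeed, rescale the action of $z_i$ in multidegree $a$ by $\prod_{j>i}\epsilon_{ij}^{a_j}$. This changes $\chi_{ij}$ by a factor $\epsilon_{ij}^{\pm1}$, and it preserves exactness, freeness and Hilbert functions. We call this operation *twisting*.

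Let $q$ be an indeterminate. Let $\mathcal H_N$ be the Hecke algebra of the symmetric group over $K(q)$, with generators $T_i$ satisfying $(T_i-q)(T_i+q^{-1})=0$. Since $q$ is not a root of unity, the following facts hold in every characteristic (Hoefsmit [1974]; see Mathas [1999], Chapter 3).

* $\mathcal H_N$ is split semisimple. Its simple modules $S^\lambda$ are indexed by the partitions of $N$. We write $\mathbf 1_N=S^{(N)}$; on it every $T_i$ acts as $q$.
* $S^\nu$ has a seminormal basis indexed by the standard tableaux. Sorting tableaux by the shape of their first $a$ entries gives the restriction $\bigoplus_\kappa S^\kappa\otimes S^{\nu/\kappa}$ to $\mathcal H_a\otimes\mathcal H_{N-a}$.
* Each $T_i$ is block diagonal in this basis. Two standard tableaux that differ by exchanging $i$ and $i+1$ span a $2\times2$ block with nonzero off-diagonal entries. The other blocks have size 1.
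* Write $X\circ Y$ for the induction product. Pieri's formula holds: $S^\alpha\circ\mathbf 1_k=\bigoplus S^\nu$, summed over the horizontal strips $\nu/\alpha$ with $k$ boxes.

The next lemma is the Hecke analogue of the non-vanishing of Pieri maps used by Sam and Weyman [2011], which goes back to Olver.

**Lemma 1.1.** *Suppose that $\alpha/\alpha'$, $\nu/\alpha$ and $\nu/\alpha'$ are horizontal strips, with $e$, $k$ and $e+k$ boxes. Then the composite*
$$S^\alpha\circ\mathbf 1_k\hookrightarrow S^{\alpha'}\circ\mathbf 1_e\circ\mathbf 1_k\longrightarrow S^{\alpha'}\circ\mathbf 1_{e+k}$$
*is an isomorphism on the summand $S^\nu$.*

*Proof.* By Frobenius reciprocity, the projection of $S^{\alpha'}\circ\mathbf 1_{e+k}$ onto $S^\nu$ corresponds to a nonzero vector $v\in S^{\nu/\alpha'}$ on which every $T_i$ acts as $q$. In a $2\times2$ block neither basis vector is an eigenvector, so the two coordinates of $v$ in that block vanish together. Any two standard tableaux of shape $\nu/\alpha'$ are connected by such exchanges. Hence every coordinate of $v$ is nonzero.

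In particular, $v$ has a nonzero coordinate on a tableau whose first $e$ entries fill $\alpha/\alpha'$. So the resulting map
$$(S^{\alpha'}\circ\mathbf 1_e)\otimes\mathbf 1_k\to S^\nu=\bigoplus_\kappa S^\kappa\otimes S^{\nu/\kappa}$$
has a nonzero component for $\kappa=\alpha$. That component factors through the summand $S^\alpha$ of $S^{\alpha'}\circ\mathbf 1_e$. Thus the composite is nonzero on $S^\nu$, which occurs once in its source and once in its target. $\square$

Let $V$ have basis $z_1,\dots,z_{m+n}$ over $K(q)$. We use the standard Hecke symmetry on $V$ (see Gurevich [1991]). For $i<j$ put
$$T(z_i\otimes z_j)=z_j\otimes z_i,\qquad T(z_j\otimes z_i)=z_i\otimes z_j+(q-q^{-1})\,z_j\otimes z_i .$$
Let $T$ act on $z_i\otimes z_i$ by $q$ if $i\le m$, and by $-q^{-1}$ if $i>m$. These formulas define an action of $\mathcal H_N$ on $V^{\otimes N}$, because on each multidegree they describe the module induced from a character of a parabolic subalgebra.

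The functor $\Phi(X)=X\otimes_{\mathcal H_N}V^{\otimes N}$ is exact, takes values in multigraded spaces, and satisfies $\Phi(X\circ Y)=\Phi(X)\otimes\Phi(Y)$. The algebra $A_q=\bigoplus_N\Phi(\mathbf 1_N)$ is the skew algebra of type $(m,n)$ with all $\chi_{ij}=q$. The Jacobi–Trudi identity therefore gives $\dim\Phi(S^\lambda)=s_\lambda(m|n)$.

## § 2. Pure Resolutions in Every Characteristic

In this section $A$ is a skew algebra of type $(m,n)$ over $K$.

**Theorem 2.1.** *Let $\mathbf d$ be a degree sequence with $g_{m+1}\le n$. There is a multigraded $A$-module $M$ of finite length whose minimal free resolution has terms*
$$F_i=A(-d_i)^{\,c\,s_{\alpha(\mathbf d,i)}(m|n)}$$
*for some integer $c\ge1$. If $K$ is infinite we may take $c=1$. Moreover $M_j=0$ for $j>r(\mathbf d)$, and $M_{r(\mathbf d)}\ne0$ if $g_m\le n$.*

*Proof.* Write $\alpha(i)=\alpha(\mathbf d,i)$ and $r=r(\mathbf d)$. We first work over $A_q$. The shape $\alpha(i)/\alpha(i-1)$ is a single row of $d_i-d_{i-1}$ boxes. Pieri's formula therefore gives maps between the free right modules
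$$F_i=\Phi(S^{\alpha(i)})\otimes A_q(-d_i).$$
In degree $j$, the module $F_i$ is $\Phi(S^{\alpha(i)}\circ\mathbf 1_{j-d_i})$, and the maps are those of Lemma 1.1.

Put $g_{-1}=\infty$. Call row $k$ of a partition $\nu$ *low* if $g_k\le\nu_k\le g_{k-1}$, and *high* if $g_{k-1}<\nu_k\le g_{k-2}+1$. Then $\nu/\alpha(i)$ is a horizontal strip exactly when rows $1,\dots,i$ are high, row $i+1$ is high or low, and all later rows are low.

So if the first $p\geq1$ rows of $\nu$ are high and the rest are low, then $S^\nu$ occurs in positions $p$ and $p-1$ and nowhere else. By Lemma 1.1 these two copies cancel. Hence $F_\bullet$ is a complex, and it resolves $M=\bigoplus\Phi(S^\nu)$, summed over the $\nu$ with all rows low. The largest such $\nu$ is $(g_0,g_1,\dots)$. It lies in degree $d_0+g_0=r$, and it contributes if $g_m\le n$.

Twisting makes $M$ a module over $A\otimes K(q)$. The action of the $z_i$ is given by finitely many matrices of rational functions, which we now specialize.

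Choose $i_0$ with $g_{i_0}=0$. The groups $\mathrm{Tor}_i(M,K)$ for $i\le i_0$ are computed by finitely many finite-dimensional terms of the Koszul complex $M\otimes(A^!)^*$. So their dimensions are preserved at all but finitely many closed points of the $q$-line.

For such a specialization, $\mathrm{Tor}_{i_0}$ lies in degree $r+i_0$. By minimality, $\mathrm{Tor}_i$ lies in degrees $\ge r+i$ for all $i\ge i_0$. By the Koszul complex it lies in degrees $\le r+i$. The specialized module therefore has a pure resolution of type $\mathbf d$. Its Betti numbers are unchanged, since the Hilbert function determines them. Finally, restrict scalars from the residue field of the chosen point to $K$. $\square$

The rank of $F_i$ is positive for $i\le m$. For $i>m$ it is positive exactly when $g_m<n$.

**Corollary 2.2.** *For every degree sequence $\mathbf d$ there is an $A$-module $M(\mathbf d)$ that vanishes in degrees $>r(\mathbf d)$ and whose Betti table is a positive multiple of*
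$$\pi(\mathbf d):=\begin{cases}\pi(\mathbf d,0)&\text{if }g_m<n,\\ \pi(d_0,\dots,d_m)&\text{if }g_m\ge n.\end{cases}$$

*Proof.* If $g_m<n$, apply Theorem 2.1. Otherwise apply it to the sequence in which $d_0,\dots,d_m$ are followed by $n$ consecutive gaps and then by all larger integers. This does not increase $r$. The resolution has length $m$, and $\sum(-1)^i\beta_it^{d_i}$ is divisible by $(1-t)^m$ because the module has finite length. These are the Herzog–Kühl equations. $\square$

For a table $b$ put $H_b(t)=H(t)\sum(-1)^ib_{i,j}t^j$. If $b$ is a Betti table, this is the Hilbert series of the module.

**Corollary 2.3.** *Every $\pi(\mathbf u)$ has a positive multiple that is a Betti table over $A$. If $\rho(\mathbf u)<\infty$, then $H_{\pi(\mathbf u)}$ is a polynomial of degree $\rho(\mathbf u)$. For a finite label with $s<m$, its coefficients grow like $j^{m-s-1}$.*

*Proof.* The algebra $A$ is free over the skew subalgebra generated by any subset of the $z_i$. Extend scalars from a subalgebra of type $(m,n-w)$ for an infinite label, and from one of type $(s,0)$ for a finite label. This preserves the Betti table. It multiplies the Hilbert series by $(1+t)^w$ in the first case, and by $(1+t)^n/(1-t)^{m-s}$ in the second. $\square$

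**Lemma 2.4.** *If $g_{m+1}\le n$, there is only one series $\kappa=t^{d_0}+\sum_{i\ge1}c_it^{d_i}$ for which $\kappa H$ is a polynomial of degree at most $r=r(\mathbf d)$.*

*Proof.* Take $s$ so large that $d_s=r+s$. The vanishing of the coefficients of $t^{r+1},\dots,t^{r+s}$ in $\kappa H$ is a linear system for $c_1,\dots,c_s$. Its matrix is $(h_{g_i-i+k})_{1\le i,k\le s}$, with determinant $s_{\alpha(\mathbf d,0)}(m|n)\ne0$. $\square$

## § 3. The Pairing with the Koszul Dual

Fix $D\ge0$. A *$D$-sequence* is a degree sequence containing every integer greater than $D$. We order degree sequences termwise.

Let $\mathbf f$ be a $D$-sequence, and let $i$ be an index with $f_{i+1}=f_i+1\le D$. Put
$$E=\{f_k: f_k\le D,\ k\ne i,i+1\},\qquad e=|E|,\qquad \mathbf l=\{D-j: j\le D,\ j\notin E\}.$$
Listed in increasing order, $\mathbf l$ is a degree sequence with $r(\mathbf l)=e$. Also $r(\mathbf f)=D-e-1$.

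Let $\gamma(j)$ be the entry of degree $D-j$ in the table $\pi(\mathbf l)$, formed for the *dual* type $(n,m)$. Then $\gamma(j)=0$ for $j\in E$, and
$$\gamma(D-l_k)>0\iff k\le n\ \text{ or }\ g_n(\mathbf l)<m.\tag{3.1}$$
Let $a(j)$ be the number of elements of $E$ less than $j$. Define
$$\varphi_{D,\mathbf f,i}(b)=\sum_{k\ge0}\ \sum_{j\le\min(f_k,D)}(-1)^{k-a(j)}\,\gamma(j)\,b_{k,j}.$$
For instance, $D=1$, $\mathbf f=(0,1,2,\dots)$ and $i=0$ give $(m+n)b_{0,0}-b_{1,1}$.

Call a complex $C$ of free right $A$-modules a *test complex* for $(D,\mathbf f,i)$ if it has the following two properties.

* $C_p$ is finitely generated in degree $p$, and is zero unless $0\le p\le e$.
* For some $c>0$ and all $j\le D$, the homology of $C$ in internal degree $D-j$ has dimension $c\gamma(j)$ and lies in homological degree $e-a(j)$.

Test complexes exist over every skew algebra. To see this, let $N$ be the $A^!$-module that Corollary 2.2 attaches to $\mathbf l$. It lives in degrees $0,\dots,e$. The graded dual of the Koszul complex computing $\mathrm{Tor}^{A^!}(N,K)$ is a complex of free $A$-modules, with
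$$C_p=N_p^*\otimes A(-p),\qquad H_p(C)_l\cong\mathrm{Tor}^{A^!}_{l-p}(N,K)_l^*.$$
If $l=l_k=D-j$, then $p=l_k-k$ is the number of elements of $E$ greater than $j$, which is $e-a(j)$.

**Proposition 3.1.** *Let $A$ be a connected graded Noetherian algebra having a test complex for $(D,\mathbf f,i)$. Then $\varphi_{D,\mathbf f,i}(\beta(M))\ge0$ for every left $A$-module $M$.*

*Proof.* Let $F$ be the minimal free resolution of $M$. The finite-dimensional complex $Y=(C\otimes_AF)_D$ has the same homology as $(C\otimes_AM)_D$. So it is exact in homological degrees $>e$.

Filter $F$ by the degree $j$ of its generators. By minimality, the graded pieces have zero differential. In the resulting spectral sequence for $Y$, the entry $\beta_{k,j}(M)$ contributes $c\gamma(j)\beta_{k,j}(M)$ basis elements to the first page. They have filtration $j$ and total degree $e+\delta$, where $\delta=k-a(j)$.

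Every differential lowers $\delta$ by one and strictly lowers $j$. We may therefore group the basis elements into pairs of types $(\delta,j)$ and $(\delta-1,j')$ with $j'<j$, leaving over only elements with $\delta\le0$.

For $j\notin E$, the inequality $j\le f_k$ says that at most $k$ terms of $\mathbf f$ are less than $j$. The number of such terms is $a(j)$, $a(j)+1$ or $a(j)+2$, according as $j\le f_i$, $j=f_i+1$ or $j>f_i+1$. So $c\,\varphi_{D,\mathbf f,i}(\beta(M))$ counts, with sign $(-1)^\delta$, the basis elements with
$$\delta\ge2,\qquad\text{or}\quad\delta=1,\ j\le f_i+1,\qquad\text{or}\quad\delta=0,\ j\le f_i .$$
An element counted with sign $-1$ has odd $\delta\geq1$, so it belongs to a pair. If $\delta\ge3$, its partner is counted. If $\delta=1$, its partner has either $\delta=2$, or $\delta=0$ and filtration at most $f_i$, and again is counted. Each such partner has sign $+1$, so the total is non-negative. $\square$

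**Lemma 3.2.** *If $\mathbf d\le\mathbf f$, then $\varphi_{D,\mathbf f,i}(\pi(\mathbf d))=0$.*

*Proof.* Take $A$ skew and $M=M(\mathbf d)$ in the preceding proof. Since $d_k\le f_k$, every basis element is counted. So the functional is a multiple of the Euler characteristic of $(C\otimes_AM)_D$. That complex is built from the spaces $M_{D-p}$ with $p\le e$. They vanish, because $D-e>r(\mathbf f)\ge r(\mathbf d)$. $\square$

## § 4. Decomposition in Bounded Degrees

From here to the end of §5 the arguments are numerical.

**Theorem 4.1.** *Suppose that a table $b$ satisfies $\varphi_{D,\mathbf f,i}(b)\ge0$ for a fixed $D$ and all $\mathbf f,i$. Then, in degrees $\le D$, it agrees with a positive combination of tables $\pi(\mathbf d)$, where $\mathbf d$ runs through a totally ordered set of $D$-sequences with $d_0\le D$.*

*Proof.* Discard the entries of degree $>D$ throughout. We alter $b$ and a $D$-sequence $\mathbf d$ step by step, maintaining three conditions:

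(a) $b\ge0$, and $b_{k,j}=0$ for $j<d_k$;

(b) $\varphi_{D,\mathbf f,i}(b)\ge0$ whenever $\mathbf f\ge\mathbf d$;

(c) $g_{m+1}(\mathbf d)\le n$.

They hold at the start, with $\mathbf d=(0,1,2,\dots)$. We first draw two consequences from them.

*Claim 1. If $b_{i,d_i}=0$ and $d_{i+1}=d_i+1\le D$, then $b_{i+1,d_{i+1}}=0$.*

Take $\mathbf f=\mathbf d$. By (a), and because $\gamma$ vanishes on $E$, condition (b) reads
$$\gamma(d_i)\,b_{i,d_i}-\gamma(d_{i+1})\,b_{i+1,d_{i+1}}\ge0 .$$
It remains to see that $\gamma(d_{i+1})>0$. We have $D-d_{i+1}=l_g$ with $g=g_{i+1}(\mathbf d)$. If $g\le n$, then (3.1) applies at once.

If $g>n$, then $l_n=D-G$, where $G>d_{i+1}$ is the $(n+1)$-st largest gap of $\mathbf d$. By (c), $d_{m+1}>G$. So the terms of $\mathbf d$ below $G$ are among $d_0,\dots,d_m$, and two of them are not in $E$. Hence $g_n(\mathbf l)=a(G)<m$, and (3.1) applies again.

*Claim 2. If $g_{m+1}(\mathbf d)=n$ and $d_{m+1}\le D$, then $b_{m+1,d_{m+1}}=0$.*

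Obtain $\mathbf f\ge\mathbf d$ by replacing $d_m$ with $d_{m+1}-1$, and take $i=m$. Then $l_n=D-d_{m+1}$ and $g_n(\mathbf l)=m$. By (3.1), $\gamma(d_{m+1})>0$, and $\gamma(j)=0$ for $j<d_{m+1}$. Condition (b) therefore reads $-\gamma(d_{m+1})\,b_{m+1,d_{m+1}}\ge0$, which proves the claim.

If $d_i\le D$ and $b_{i,d_i}=0$, we can *advance $\mathbf d$ at $i$*. This means adding 1 to each term of the maximal run of consecutive terms $d_i,d_i+1,\dots$ that begins at $d_i$. The result is a larger $D$-sequence. Claim 1 shows that (a) still holds, and (b) clearly does.

If the run is finite, then $r$ is unchanged and no $g_k$ increases. If the run is infinite, then $g_k$ increases by 1 for $k<i$ and is unchanged for $k\ge i$. Thus $g_{m+1}$ increases by at most 1, and only if $i>m+1$.

Now suppose that $d_0\le D$. If the hypothesis of Claim 2 holds, advance at $m+1$. This preserves (c).

Otherwise, subtract from $b$ the largest multiple of $\pi(\mathbf d)$ that leaves it non-negative. By Lemma 3.2 this preserves (b). Some entry $b_{i,d_i}$ with $d_i\le D$ is now zero, and we advance at $i$. Either $g_{m+1}$ was less than $n$, or else $d_{m+1}>D$ and so $i\le m$. In both cases (c) is preserved.

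There are only finitely many $D$-sequences, so we eventually reach $d_0=D+1$. At that point $b=0$ by (a). $\square$

Together with Proposition 3.1 and Corollary 2.2, this shows that the cone spanned by Betti tables in degrees $\le D$ is polyhedral. Each of its facets is defined by some $b_{k,j}$ or some $\varphi_{D,\mathbf f,i}$.

## § 5. Proofs of Theorems 0.1 and 0.2

We use the following observation twice.

$(*)$ *Suppose that a convergent sequence of polynomials has degrees $\le k$, and that its members have $w$ distinct roots tending to infinity. Then the limit has degree $\le k-w$.*

To see this, divide each polynomial $\psi(j)$ by $\prod(1-j/G)$, the product taken over those roots $G$. The quotients have degree $\le k-w$ and the same limit.

*Proof of Theorem 0.2.* Proposition 3.1 gives 1) $\Rightarrow$ 2), and Corollary 2.3 gives 3) $\Rightarrow$ 1).

**Existence of the series.** Assume 2), and let $B=\sum_jb_{0,j}$. The entry of each $\pi(\mathbf d)$ in column 0 is 1. So for large $D$, Theorem 4.1 gives a non-decreasing step function $x\mapsto\mathbf d^D(x)$ on $(0,B]$ such that
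$$b=\int_0^B\pi(\mathbf d^D(x))\,dx\qquad\text{in degrees}\le D.\tag{5.1}$$
By Helly's selection theorem and a diagonal argument, we may restrict $D$ to a subsequence along which all the monotone functions $d_i^D(x)$ and $r(\mathbf d^D(x))$ converge pointwise in $\mathbf N\cup\{\infty\}$. Call the limits $d_i(x)$ and $r^*(x)$.

For fixed $(i,j)$, the $(i,j)$ entry of $\pi(\mathbf d)$ is bounded independently of $\mathbf d$. Indeed, $\dim M(\mathbf d)_k\le\beta_0\,h_{k-d_0}$, and Tor is a subquotient of the Koszul complex.

Fix $x$. We show that $\pi(\mathbf d^D(x))$ converges to some $\pi(\mathbf u(x))$. By boundedness it is enough to identify each subsequential limit. Write $\beta^D_i$ for the entries of $\pi(\mathbf d^D(x))$, and $\beta_i$ for their limits when $d_i$ is finite. The limit $d_0$ is finite, because column 0 of $b$ has finite support.

**Case 1)** $d_m=\infty$. Let $s<m$ be the largest index with $d_s$ finite. We have $\beta^D_{s+1}>0$, and column $s+1$ of $b$ has finite support. So (5.1) forces $d^D_{s+1}=D+1$ for large $D$, and then $r(\mathbf d^D)=D-s$.

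Let $\eta$ be the polynomial of degree $m-1$ with $\eta(j)=h_j$ for large $j$. The module $M(\mathbf d^D)$ vanishes in degrees $D-s+1,\dots,D$, so these are roots of
$$\sum_{i\le s}(-1)^i\beta_i^D\,\eta(j-d_i).$$
By $(*)$, the limit of this polynomial has degree at most $m-1-s$. Hence $(1-t)^s$ divides $\sum_{i\le s}(-1)^i\beta_it^{d_i}$. The limit table is therefore $\pi(d_0,\dots,d_s)$.

**Case 2)** $d_m<\infty$ and $r^*\ge d_m-m+n$. Then $g_m(\mathbf d^D)\ge n$ for large $D$, and the table is eventually equal to $\pi(d_0,\dots,d_m)$.

**Case 3)** $d_m<\infty$ and $r^*<d_m-m+n$. Then $\mathbf d=(d_i)$ is a degree sequence. Put $w=r^*-r(\mathbf d)$, so that $w\ge0$ and $g_m(\mathbf d)+w<n$. For large $D$, the gaps of $\mathbf d^D$ are those of $\mathbf d$ together with $w$ more, which tend to infinity. Write
$$\sum(-1)^i\beta_i^Dt^{d_i^D}=P_D(t)\,\frac{(1-t)^m}{(1+t)^n},$$
where $P_D$ is a polynomial of degree at most $r^*$. Its coefficients are bounded, so we may assume $P_D\to P$.

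For $j>r^*+m$, the coefficient of $t^j$ in this series is $(-1)^j\psi_D(j)$. Here $\psi_D$ is a polynomial of degree at most $n-1$ that depends linearly on $P_D$. It vanishes at the $w$ escaping gaps, so by $(*)$ its limit has degree at most $n-1-w$. Hence $(1+t)^w$ divides $P$.

It follows that $\sum(-1)^i\beta_it^{d_i}$, multiplied by $(1+t)^{n-w}/(1-t)^m$, is a polynomial of degree at most $r(\mathbf d)$. Lemma 2.4, applied to type $(m,n-w)$, identifies the limit table as $\pi(\mathbf d,w)$.

In all three cases
$$\rho(\mathbf u(x))=\min\big(r^*(x),\ d_m(x)-m+n\big),$$
which is non-decreasing in $x$. So the labels $\mathbf u(x)$ form a chain. There are countably many labels, and $\mathbf u(x)$ is determined by countably many monotone functions of $x$. Dominated convergence in (5.1) now gives $b=\sum c_{\mathbf u}\pi(\mathbf u)$, where $c_{\mathbf u}$ is the measure of $\{x:\mathbf u(x)=\mathbf u\}$.

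**Uniqueness of the series.** Suppose that a nonzero table $b$ is a positive series over a chain $\mathcal C$. We show that $\mathcal C$ has a greatest element, and that $b$ determines it.

The columns of $b$ have finite support, so the tuples $(d_0,\dots,d_m,\rho)$ of the members of $\mathcal C$ take finitely many values. These values are totally ordered; consider the largest. If it comes from a finite label, no other label has that tuple.

Otherwise, record each label having that tuple by the positions of its first $n$ gaps above $d_m$, as a point of $(\mathbf N\cup\{\infty\})^n$. Larger labels give smaller points. A totally ordered subset of $(\mathbf N\cup\{\infty\})^n$ has a least element. So in either case $\mathcal C$ has a greatest element $\mathbf u$.

The series $H_b=\sum c_{\mathbf v}H_{\pi(\mathbf v)}$ has non-negative terms. Only finitely many $\mathbf v\in\mathcal C$ have $\rho=\infty$, and $\rho$ is bounded on the others. We apply Corollary 2.3.

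* If $H_b$ is not a polynomial, then $\mathbf u$ is a finite label with $s<m$, and the growth of $H_b$ determines $s$. For $i\le s$, the largest degree in column $i$ of $b$ is $d_i(\mathbf u)$.
* If $H_b$ is a polynomial, its degree is $\rho(\mathbf u)$, and the largest degrees in columns $0,\dots,m$ are $d_0(\mathbf u),\dots,d_m(\mathbf u)$. These data decide whether $\mathbf u$ is finite, and determine it if so. If $\mathbf u=(\mathbf d,w)$ is infinite, the largest degrees in all the columns give $\mathbf d$, and $w=\rho-r(\mathbf d)$.

Given two series for the same table, subtract from both the smaller coefficient of each common label. What remains is two series with equal sums over disjoint chains. If that sum were nonzero, the chains would have the same greatest element. So both chains are empty. $\square$

*Proof of Theorem 0.1.* The first assertion is Corollary 2.3. The second is Theorem 0.2 applied to $b=\beta(M)$. $\square$

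**Example 5.1.** Let $R=\bigwedge(y_1,y_2,y_3)$ and $M=R/(y_1,\,y_2y_3)$. Then
$$\beta_{i,i}(M)=1,\qquad \beta_{i,i+1}(M)=\binom{i+1}2 .$$
For $G\ge1$ let $\mathbf d_G=\mathbf N\smallsetminus\{G\}$. The entry of $\pi(\mathbf d_G,0)$ in degree $j$ is $(j+1)|G-j|/G$. Summing gives
$$\beta(M)=\sum_{G\ge1}\frac{2}{(G+1)(G+2)}\,\pi(\mathbf d_G,0).$$
This is the analogue of the series for the ideal sheaf of a point in Eisenbud and Schreyer [2010].

Suppose that $\beta(M)$ were a finite positive combination of tables of modules with pure resolutions. These modules would be generated in degree 0. For large $i$, only the linear resolutions among them contribute to position $(i,i)$, and their Betti numbers must be bounded.

For a linear resolution we have $\sum(-1)^i\beta_it^i=P(t)/(1+t)^3$, where $P$ is the Hilbert series, of degree at most 3. So there is a polynomial $\psi$ with $\beta_i=\psi(i)$ for $i\ge1$ and $\beta_0\ge\psi(0)$. Boundedness makes $\psi$ constant. Since $\beta_{i,i}(M)=\beta_{0,0}(M)$, the linear resolutions already use up all of $\beta_{0,0}(M)$. Nothing is left to account for the second row, a contradiction.

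Ananthnarayan, Javadekar and Kumar [2026] prove a related failure of finite decompositions over commutative rings with exact zero divisors.

**Example 5.2.** Let $R=\bigwedge(y_1,y_2)$. The labels of $R$ and $K(-1)$ are not comparable, because the first has the smaller $d_0$ and the larger $\rho$. The expansion along a chain is
$$\beta(R\oplus K(-1))=\pi\big((0,2,3,\dots),0\big)+\pi\big((1,2,3,\dots),1\big).$$

## § 6. Complete Intersections of Quadrics

*Proof of Theorem 0.3.* Let $A=K[x_1,\dots,x_m,z_1,\dots,z_n]/(Q_1,\dots,Q_n)$, where the $Q_i$ form a regular sequence of quadrics. The implication 2) $\Rightarrow$ 3) of Theorem 0.2 and the uniqueness are statements about tables alone. So it suffices to produce over $A$ the test complexes and multiples of the tables $\pi(\mathbf u)$.

Both survive restriction of scalars along a finite field extension. We may therefore assume that $x_1,\dots,x_m$ is a system of parameters of $A$. We will transfer the complexes from the skew algebra $A'=K[x,y]/(y_1^2,\dots,y_n^2)$.

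Consider the complete intersection
$$T=K[x,z,y]/(Q_1-y_1^2,\dots,Q_n-y_n^2).$$
It has dimension $m+n$, and both $(x,z)$ and $(x,y)$ are systems of parameters. By Herzog, Ulrich and Backelin [1991], $T$ has a maximal Cohen–Macaulay module $U$ with Hilbert series $N/(1-t)^{m+n}$ for some $N\ge1$.

We recall the construction. Begin with the polynomial ring as a module over itself, and impose the equations one at a time. A quadric $Q$ has a matrix factorization $\sigma\tau=\tau\sigma=Q\cdot I$ by $k\times k$ matrices of linear forms. If $U'$ is the module built so far, the next equation $Q$ is a nonzerodivisor on it, so $\sigma:U'(-1)^k\to U'^k$ is injective. The cokernel is Cohen–Macaulay of dimension one less, it is killed by $Q$, and its Hilbert series has the required form.

The module $U$ is free on $N$ generators of degree 0 over each of $K[x,z]$ and $K[x,y]$. Hence
$$\overline U=U/(y_1^2,\dots,y_n^2)U=U/(Q_1,\dots,Q_n)U$$
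is an $(A,A')$-bimodule that is free on $N$ generators of degree 0 on each side.

Let $F$ be a complex of free $A'$-modules. Then $\overline U\otimes_{A'}F$ is a complex of free $A$-modules with $N$ times as many generators in each degree. Its homology is $\overline U\otimes_{A'}H(F)$, which has $N$ times the Hilbert function of $H(F)$. So pure resolutions go to pure resolutions of the same type, and test complexes go to test complexes. $\square$

**Corollary 6.1.** *Let $A$ be either $R$ or a complete intersection as in Theorem 0.3. An infinite sequence $0\le d_0<d_1<\cdots$ is the type of an infinite pure resolution over $A$ if and only if*
$$\sum_{i>m}(d_i-d_{i-1}-1)\le n-1 .$$

*Proof.* The sum is $g_m$. If $g_m<n$, a multiple of $\pi(\mathbf d,0)$ is a Betti table. Conversely, the series for an infinite pure resolution must involve an infinite label, and that label has the same degrees as the resolution. $\square$

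## § 7. Open Problems

Theorem 0.2 describes the closure of the cone of Betti tables. We expect that the cone itself is obtained by adding only the evident conditions.

**Conjecture 7.1.** *A table with rational entries that satisfies the conditions of Theorem 0.2 is a multiple of a Betti table if it has finitely many nonzero rows, each eventually given by a polynomial.*

**Problem 7.2.** The resolutions of Theorem 2.1 are equivariant for a maximal torus in every characteristic. Eisenbud, Fløystad and Weyman asked about $GL(m)$-equivariant pure resolutions in characteristic $p$. Can these be obtained after tensoring the terms with a suitable representation?

**Problem 7.3.** Complete intersections with equations of higher degree are not Koszul. What replaces the pure tables over them, and what replaces the dual algebra?
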